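\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Automatic continuity for homomorphisms into $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an abstract homomorphism from a completely metrizable, or more generally \v{C}ech-complete, group into an adjoint simple algebraic group over a non-archimedean local field is continuous whenever its image is Zariski dense and unbounded. Nothing is assumed about the kernel, and surjectivity is not required. For an arbitrary representation over such a field, the absolute values of the eigenvalues are locally constant. The method also applies to actions on locally finite Euclidean buildings.
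\end{abstract}

\maketitle

\section{Introduction and background}

Certain groups are so rigid that a homomorphism into them from a complete topological group is forced to be continuous, whatever the algebraic structure of the domain. The model for such statements is due to R.~M.~Dudley \cite{Dudley}.

\begin{theorem}[Dudley]
If $G$ is completely metrizable, or locally compact and Hausdorff, then every homomorphism from $G$ to a free group has open kernel.
\end{theorem}

Free products were treated by S.~A.~Morris and P.~Nickolas \cite{MN} for locally compact $G$, and by K.~Slutsky \cite{Slutsky} for completely metrizable $G$.

\begin{theorem}[Slutsky]
A homomorphism from a completely metrizable group to a free product has open kernel, or else its image lies in a conjugate of a factor.
\end{theorem}

Both results concern actions on trees, a point of view developed by R.~Alperin \cite{Alperin} and C.~Rosendal \cite{Rosendal}. O.~Bogopolski and S.~Corson \cite{BC} later replaced free products by groups acting acylindrically on hyperbolic spaces, and many other discrete targets are treated in \cite{CC,CCK}. Actions on CAT(0) spaces, which may have higher rank, were studied by P.~M\"oller and O.~Varghese \cite{MV}, for locally compact $G$.

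An older branch of the subject deals with targets that are simple and not discrete. It goes back to van der Waerden \cite{vdW} and Freudenthal \cite{Freudenthal}. A.~Borel and J.~Tits \cite{BT} described the homomorphisms with Zariski dense image from one isotropic simple algebraic group to another. L.~Kramer \cite{Kramer}, and then O.~Braun, K.~H.~Hofmann and Kramer \cite{BHK}, allowed the domain to be a $\sigma$-compact locally compact group or a Polish group. In return their homomorphisms are onto a Lie or compact group, and the kernel is assumed to be analytic. Table~\ref{tab} compares the hypotheses.

\begin{table}[ht]
\begin{tabular}{llll}
\toprule
Target & Domain & Condition on $\phi$ & Source\\
\midrule
free group & completely metrizable & none & \cite{Dudley}\\
free product & completely metrizable & image not in a factor & \cite{Slutsky}\\
simple algebraic group & simple algebraic group & Zariski dense image & \cite{BT}\\
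absolutely simple Lie group & Polish & onto, analytic kernel & \cite{BHK}\\
simple $p$-adic group & \v{C}ech-complete & Zariski dense, unbounded & this paper\\
\bottomrule
\end{tabular}
\smallskip
\caption{Settings in which homomorphisms $\phi$ have been studied.}\label{tab}
\end{table}

Our aim is to join the two branches: the target will be a simple group of arbitrary rank, as in Borel--Tits, while the domain and the kernel will be as unrestricted as in Dudley's theorem. We work with \v{C}ech-complete groups, a class that includes all completely metrizable groups and all locally compact Hausdorff groups. A \emph{local field} always means a non-archimedean one, that is, a finite extension of $\mathbb{Q}_p$ or of $\mathbb{F}_p(\!(t)\!)$. A subset of a locally compact group is \emph{bounded} if its closure is compact.

\begin{theorem}\label{thm:main}
Let $G$ be a \v{C}ech-complete group, $k$ a local field, and $\bH$ a connected, adjoint, absolutely simple algebraic $k$-group. Every homomorphism $\phi:G\to\bH(k)$ with Zariski dense and unbounded image is continuous.
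\end{theorem}

For instance, every homomorphism from a Polish group to $\PGL_d(\mathbb{Q}_p)$ with dense image is continuous. The theorem is false for bounded images, and it is false over $\mathbb{C}$ (Remark~\ref{rem:sharp}). For representations with an arbitrary image we have the following.

\begin{theorem}\label{thm:linear}
Let $G$ be a \v{C}ech-complete group, $k$ a local field, and $\phi:G\to\GL_d(k)$ a homomorphism.
\begin{enumerate}[(i)]
\item The absolute values of the eigenvalues of $\phi(g)$, listed with multiplicity, are a locally constant function of $g$.
\item If $\phi$ is a direct sum of irreducible representations, then some open subgroup of $G$ has bounded image.
\end{enumerate}
\end{theorem}

Item (i) is a higher rank counterpart of the continuity of the amplitude function, which Rosendal investigated for trees. Two consequences follow at once.

\begin{corollary}\label{cor:main}
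Let $k$ be a local field.
\begin{enumerate}[(i)]
\item Let $\Gamma\le\bH(k)$ be Zariski dense and unbounded, with $\bH$ as above. Every \v{C}ech-complete group topology on $\Gamma$ refines the topology induced from $\bH(k)$. If $\Gamma$ is closed, the induced topology is its only Polish group topology.
\item Let $G$ be \v{C}ech-complete. An irreducible finite-dimensional representation of $G$ over $k$ has bounded image if $G$ is connected, or if the kernel is dense.
\end{enumerate}
\end{corollary}

Linearity is not essential to the argument. In Theorem~\ref{thm:building} we apply it to locally finite Euclidean buildings. In dimension two, where buildings need not come from algebraic groups, every minimal action without a fixed point at infinity turns out to have open vertex stabilizers. We do not settle the analogue of Theorem~\ref{thm:main} over $\mathbb{R}$, or over discretely valued fields with infinite residue field.

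\medskip

Like the proofs of Dudley and Slutsky, ours rests on a system of equations
\begin{equation}\label{eq:system}
h_n=g_n h_{n+1}^{\,q_n},\qquad n\ge0,
\end{equation}
of a kind already used by G.~Higman \cite{Higman}. It has a solution in $G$ when the $g_n$ tend to the identity fast enough, and the task is to make it unsolvable in the target. Dudley does so with the inequality $\|\gamma^q\|\ge\max\{q,\|\gamma\|\}$ for non-trivial $\gamma$ in a free group. The inequality fails for elements that generate bounded subgroups, which we call \emph{periodic}. Slutsky keeps the unknowns away from the elements that violate it, beginning with a coefficient that is not a product of two of them. No such coefficient exists in $\SL_d(k)$, where each non-scalar matrix is a product of two unipotent ones \cite{Sourour}.

We therefore let the unknowns be periodic and exploit this. Take $q=\ell^m$, where $\ell$ is a large prime and $q$ is very close to $1$ in the profinite sense. On a given compact set, extraction of $q$-th roots then acts as a filter: the non-periodic elements have no root, while each periodic element has a root only very near itself. So the equations \eqref{eq:system} carry an approximate value of $\phi(h_n)$ forward almost as linear equations would, and each of them tests it for periodicity. If $\phi$ is sufficiently discontinuous, we can arrange that every candidate for $\phi(h_0)$ eventually fails a test.

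In Section~\ref{sec:roots} we establish the filtering property. Section~\ref{sec:sep} recalls the separating group, which measures the discontinuity of a homomorphism, and solves \eqref{eq:system}. In Section~\ref{sec:periodic} we prove that the separating group consists of periodic elements. The theorems above are deduced in Section~\ref{sec:linear}, and Section~\ref{sec:buildings} deals with buildings.

\section{Roots in totally disconnected groups}\label{sec:roots}

In this section $H$ is a second countable, totally disconnected, locally compact group. By van Dantzig's theorem its compact open subgroups form a neighbourhood basis at the identity $e$. Let $P_H$ be the set of periodic elements of $H$. If $C$ is a compact subgroup and $U$ a compact open subgroup, then $U'=\bigcap_{c\in C}cUc^{-1}$ is open and $CU'$ is a compact open subgroup. Hence $P_H$ is the union of the compact open subgroups of $H$, and in particular it is open.

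\begin{definition}\label{def:good}
A prime $\ell$ is \emph{good} for $H$ if the following hold.
\begin{enumerate}[(i)]
\item The map $x\mapsto x^\ell$ is proper: compact sets have compact preimages.
\item If $C\le H$ is compact, then every open subgroup of $C$ has index prime to $\ell$.
\item An element that is an $\ell^m$-th power for every $m$ is periodic.
\end{enumerate}
\end{definition}

A prime that is good for $H$ is good for every closed subgroup of $H$.

\begin{lemma}\label{lem:filter}
Suppose that $\ell$ is good for $H$. Then $P_H$ is closed. Moreover, for every compact set $K\subseteq H$ and every compact open subgroup $U\le H$ there is a power $q$ of $\ell$ such that, for all $x\in H$,
\[
x^q\in K\quad\Longrightarrow\quad x^q\in P_H\ \text{ and }\ xU=x^qU.
\]
\end{lemma}

\begin{proof}
Let $D_m$ be the set of $\ell^m$-th powers. These sets decrease, and they are closed because proper maps are closed.

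Suppose that $x^{\ell^m}$ is periodic. Then $C=\overline{\langle x\rangle}$ is compact, and $\overline{\langle x^{\ell^m}\rangle}$ is a closed subgroup of $C$ whose index divides $\ell^m$. By (ii),
\begin{equation}\label{eq:same}
\overline{\langle x^{\ell^m}\rangle}=\overline{\langle x\rangle}.
\end{equation}
The $\ell^m$-th powers of elements of $C$ form a closed subgroup containing $x^{\ell^m}$, so $x\in D_m$. Thus $P_H\subseteq D_m$ for all $m$. Together with (iii) this gives $P_H=\bigcap_m D_m$, and $P_H$ is closed.

As $P_H$ is open, $K\setminus P_H$ is compact, and so it misses $D_m$ for all large $m$. The compact set $K\cap P_H$ is covered by finitely many compact open subgroups $L_1,\dots,L_r$. Choose open normal subgroups $M_i\le L_i$ contained in $U$, and put $N=\prod_i[L_i:M_i]$. By (ii), $N$ is prime to $\ell$. We can therefore choose $q=\ell^m$ with $q\equiv1\pmod N$ and with $m$ so large that $D_m\cap K\subseteq P_H$.

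If $x^q\in K$, then $x^q$ is periodic and lies in some $L_i$. By \eqref{eq:same}, $x\in L_i$. Hence $x^{q-1}\in M_i\subseteq U$, which says that $x^qU=xU$.
\end{proof}

For a local field $k$ we write $\cO_k$ for its ring of integers. Its absolute value is extended to an algebraic closure $\bar k$.

\begin{lemma}\label{lem:GL}
Let $k$ be a local field whose residue field has characteristic $p$ and cardinality $Q$. Every prime $\ell\ne p$ that divides none of the numbers $Q^j-1$, $1\le j\le d^2$, is good for $\GL_d(k)$.
\end{lemma}

\begin{proof}
(i) Let $f\in k[T]$ be monic of degree $d$ with $f(0)\ne0$. We claim that distinct roots $\lambda,\mu$ of $f$ have distinct $\ell$-th powers. Otherwise $\lambda/\mu$ would be a root of unity of order $\ell$ in an extension of $k$ of degree at most $d^2$. Since $\ell\ne p$, its residue would also have order $\ell$, contrary to the choice of $\ell$.

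It follows that $1,T^\ell,\dots,T^{(d-1)\ell}$ is a basis of $k[T]/(f)$. Indeed, suppose that $f$ divides $u(T^\ell)$, where $\deg u<d$. If $\lambda$ is a root of $f$ of multiplicity $a$, then $u$ vanishes to order at least $a$ at $\lambda^\ell$, because $\ell\lambda^{\ell-1}\neq0$. So $u$ has at least $d$ zeros counted with multiplicity, and $u=0$. We may therefore write
\[
T\equiv\sum_{i=0}^{d-1}c_i(f)\,T^{i\ell}\pmod f,
\]
and by Cramer's rule the $c_i$ are continuous functions of $f$.

Now let $x^\ell$ range over a compact subset of $\GL_d(k)$. The eigenvalues of $x$ are then bounded above and bounded away from $0$. So the characteristic polynomial $f_x$ stays in a compact set of polynomials of the above kind. By the Cayley--Hamilton theorem $x=\sum_i c_i(f_x)(x^\ell)^i$, and the entries of $x$ are bounded. As $\det x$ is bounded away from $0$, the element $x$ stays in a compact subset of $\GL_d(k)$.

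(ii) A compact subgroup is conjugate into $\GL_d(\cO_k)$. This is an extension of $\GL_d(\mathbb{F}_Q)$ by a pro-$p$ group, and $\ell$ does not divide $|\GL_d(\mathbb{F}_Q)|$.

(iii) Normalize the valuation $v$ so that $v(k^\times)=\mathbb{Z}$. Eigenvalues of matrices in $\GL_d(k)$ have valuation in $\frac1{d!}\mathbb{Z}$. If $z$ is an $\ell^m$-th power for all $m$, then the valuations of its eigenvalues lie in $\bigcap_m\frac{\ell^m}{d!}\mathbb{Z}=\{0\}$. The characteristic polynomials of $z$ and $z^{-1}$ then have coefficients in $\cO_k$. Hence $\cO_k[z,z^{-1}]$ is a finitely generated $\cO_k$-module, and $z$ is periodic.
\end{proof}

\section{Separating groups and Dudley's equations}\label{sec:sep}

A Tychonoff space is \emph{\v{C}ech-complete} if it has open covers $\mathcal{A}_0,\mathcal{A}_1,\dots$ with the following property. Whenever a family of closed sets has the finite intersection property, and for each $j$ one of its members lies inside a member of $\mathcal{A}_j$, the family has non-empty intersection. Such spaces are Baire spaces, and their open subsets are again \v{C}ech-complete; see \cite[Section 3.9]{Engelking}.

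Let $G$ be a \v{C}ech-complete group, let $H$ be as in Section~\ref{sec:roots}, and let $\phi:G\to H$ be a homomorphism. Its \emph{separating group} is
\[
S_\phi=\bigcap_V\overline{\phi(V)},
\]
where $V$ runs over the identity neighbourhoods of $G$. This is the analogue for groups of the separating space of a linear map; it is called the discontinuity group in \cite{Shtern}. Both lemmas of this section are variants of standard facts.

\begin{lemma}\label{lem:sep}
The set $S_\phi$ is a closed normal subgroup of $\overline{\phi(G)}$. For every compact open subgroup $U$ of $\overline{\phi(G)}$, the subgroup $\phi^{-1}(US_\phi)$ is open in $G$. In particular, $\phi$ is continuous if $S_\phi$ is trivial.
\end{lemma}

\begin{proof}
If $W^{-1}W\subseteq V$, then $\overline{\phi(W)}^{\,-1}\,\overline{\phi(W)}\subseteq\overline{\phi(V)}$, so the closed set $S_\phi$ is a subgroup. Conjugation in $G$ permutes the identity neighbourhoods. Hence $S_\phi$ is normalized by $\phi(G)$, and therefore by its closure.

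The subgroup $\phi^{-1}(U)$ has countable index in $G$. By Baire's theorem its closure $G_0$ is open. Let $g\in G_0$. For every identity neighbourhood $V$ the set $gV$ meets $\phi^{-1}(U)$, so the compact set $\phi(g)^{-1}U$ meets $\overline{\phi(V)}$. By compactness it meets $S_\phi$, and thus $\phi(g)\in US_\phi$. So $\phi^{-1}(US_\phi)$ contains $G_0$ and is open.
\end{proof}

Given elements $g_n\in G$ and integers $q_n\ge1$, define maps $w_{m,n}:G\to G$ for $m\le n$ by
\[
w_{m,m}(x)=x,\qquad w_{m,n+1}(x)=w_{m,n}(g_nx^{q_n}).
\]
The map $w_{m,n}$ involves only the data with index less than $n$, and $w_{m,n}(x)=g_m\,w_{m+1,n}(x)^{q_m}$ when $m<n$.

\begin{lemma}\label{lem:solve}
There is a rule which, from $g_0,q_0,\dots,g_{n-1},q_{n-1}$, produces an open identity neighbourhood $V_n\subseteq G$, such that \eqref{eq:system} has a solution in $G$ whenever $g_n\in V_n$ for all $n$.
\end{lemma}

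\begin{proof}
Suppose that $g_i\in V_i$ for $i<n$. By continuity and regularity we can choose $V_n$ so small that
\begin{enumerate}[(a)]
\item for all $m,j\le n$, the closure of $w_{m,n}(V_n)$ lies in a member of $\mathcal{A}_j$;
\item if $n\ge1$, then $g_{n-1}x^{q_{n-1}}\in V_{n-1}$ for all $x\in V_n$.
\end{enumerate}
By (b), for fixed $m$ the sets $w_{m,n}(V_n)$ decrease with $n$. Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$. The closures of the sets $\{w_{m,n}(e):n\in A,\ n\ge m\}$, for $A\in\omega$, have the finite intersection property. By (a), for each $j$ one of them lies in a member of $\mathcal{A}_j$. So they have a common point, which is the limit $h_m=\lim_{n\to\omega}w_{m,n}(e)$. Passing to the limit in $w_{m,n}(e)=g_m\,w_{m+1,n}(e)^{q_m}$ gives $h_m=g_mh_{m+1}^{q_m}$.
\end{proof}

Note that $q_n$ may be chosen after $g_n$, with no restriction on its size.

\section{The separating group is periodic}\label{sec:periodic}

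\begin{theorem}\label{thm:periodic}
Let $G$ be a \v{C}ech-complete group, and let $H$ be a second countable, totally disconnected, locally compact group that has a good prime. For every homomorphism $\phi:G\to H$, all elements of $S_\phi$ are periodic.
\end{theorem}

\begin{proof}
Write $S=S_\phi$, let $\ell$ be a good prime, and suppose that $s_0\in S$ is not periodic. We may assume that $\phi(G)$ is dense in $H$. Since $P_H$ is closed, there is a compact open subgroup $U$ with
\begin{equation}\label{eq:trap}
s_0U\cap P_H=\varnothing.
\end{equation}
By Lemma~\ref{lem:sep}, $\phi^{-1}(US)$ is an open subgroup of $G$, and restricting $\phi$ to it does not change $S$. So we may also assume that $H=US=SU$. This has the following consequence.

\medskip
\noindent\emph{Claim.} For every $b\in H$ and every identity neighbourhood $V\subseteq G$ there is $g\in V$ with $\phi(g)^{-1}bU=s_0U$.
\medskip

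Indeed, $bU=sU$ for some $s\in S$, so the open set $bUs_0^{-1}$ contains the point $ss_0^{-1}$ of $S$. Since $S\subseteq\overline{\phi(V)}$, there is $g\in V$ with $\phi(g)\in bUs_0^{-1}$. Then $\phi(g)s_0U=bU$, which proves the claim.

Enumerate the left cosets of $U$ in $H$ as $C_0,C_1,\dots$, with repetitions allowed. We choose the pairs $(g_n,q_n)$ in consecutive finite rounds. Each $g_n$ is taken from the neighbourhood $V_n$ of Lemma~\ref{lem:solve}, and each $q_n$ is a power of $\ell$. Round $j$ will ensure that no solution of \eqref{eq:system} has $\phi(h_0)\in C_j$.

Suppose that the pairs with index less than $n$ have been chosen and that round $j$ is about to begin. Let $\bar w:H\to H$ be the map obtained from $w_{0,n}$ by replacing each $g_i$ with $\phi(g_i)$. It is a composition of translations and of maps $x\mapsto x^\ell$, so it is proper. Hence there are $r\ge1$ and $t_1,\dots,t_r\in H$ such that
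\[
\bar w^{-1}(C_j)\subseteq K:=t_1U\cup\dots\cup t_rU.
\]
The round has $r$ steps. Put $a_0=e$. At step $i$, where $1\le i\le r$, apply the claim with $b=a_{i-1}^{-1}t_i$. It gives $g_{n+i-1}\in V_{n+i-1}$ such that the element $a_i=a_{i-1}\phi(g_{n+i-1})$ satisfies
\begin{equation}\label{eq:aim}
a_i^{-1}t_iU=s_0U.
\end{equation}
Then let $q_{n+i-1}$ be the exponent that Lemma~\ref{lem:filter} provides for $U$ and the compact set $a_i^{-1}K$.

When all rounds have been carried out, Lemma~\ref{lem:solve} gives a solution $(h_m)$ of \eqref{eq:system} in $G$. Put $x_m=\phi(h_m)$. Choose $j$ with $x_0\in C_j$, and return to the notation of round $j$. Since $x_0=\bar w(x_n)$, we have $x_n\in t_cU$ for some $c\le r$. We show by induction on $i\le r$ that
\begin{equation}\label{eq:track}
x_{n+i}\in a_i^{-1}t_cU.
\end{equation}
This is true for $i=0$. Suppose that it holds for $i-1$, and write $q=q_{n+i-1}$. Then
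\[
x_{n+i}^{\,q}=\phi(g_{n+i-1})^{-1}x_{n+i-1}\in a_i^{-1}t_cU\subseteq a_i^{-1}K.
\]
By the choice of $q$, the element $x_{n+i}^q$ is periodic and $x_{n+i}U=x_{n+i}^qU$. This proves \eqref{eq:track}. It also shows that the coset $a_i^{-1}t_cU$ contains a periodic element for every $i$ with $1\le i\le r$. For $i=c$ this contradicts \eqref{eq:aim} and \eqref{eq:trap}.
\end{proof}

\section{Automatic continuity for linear representations}\label{sec:linear}

By Lemma~\ref{lem:GL} and Theorem~\ref{thm:periodic}, the separating group of a homomorphism from a \v{C}ech-complete group to $\GL_d(k)$ consists of periodic elements. To pass from individual elements to the whole group we use a classical trace argument, which goes back to Burnside; compare \cite{Tits,Bass}.

\begin{lemma}\label{lem:burnside}
Let $W$ be a finite-dimensional vector space over a local field $k$, and let $S\le\GL(W)$ be an absolutely irreducible group of periodic elements. Then the $\cO_k$-span of $S$ is a lattice in $\End(W)$.
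\end{lemma}

\begin{proof}
By Burnside's theorem, $S$ contains a basis $s_1,\dots,s_N$ of $\End(W)$. The eigenvalues of a periodic element have absolute value $1$, so $\operatorname{tr}(ss_i)\in\cO_k$ for all $s\in S$ and all $i$. The trace form on $\End(W)$ is non-degenerate. Hence the span of $S$ lies between the lattice generated by the $s_i$ and its dual lattice.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\Gamma\le\GL_d(k)$ act irreducibly on $k^d$, and let $S\le\GL_d(k)$ be a group of periodic elements normalized by $\Gamma$. Then $S$ is bounded.
\end{lemma}

\begin{proof}
A minimal non-zero $S$-invariant subspace of $\bar k^d$ is defined over a finite extension $k'$ of $k$. Lemma~\ref{lem:burnside} shows that $S$ acts boundedly on it. So some non-zero vector in $(k')^d$ has a bounded $S$-orbit. As a $k[S]$-module, $(k')^d$ is a direct sum of copies of $k^d$, and hence $k^d$ also contains such a vector. The vectors of $k^d$ with bounded $S$-orbit form a $\Gamma$-invariant subspace, which must then be all of $k^d$. Thus the entries of the elements of $S$ and of their inverses are bounded.
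\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For (i) we may pass to the composition factors of $\phi$, and for (ii) to its irreducible summands. So assume that $\phi$ is irreducible, and put $H=\overline{\phi(G)}$. By Theorem~\ref{thm:periodic} and Lemma~\ref{lem:normal}, the group $S=S_\phi$ is compact. For any compact open subgroup $U\le H$, Lemma~\ref{lem:sep} says that $\phi^{-1}(US)$ is open. Its image is bounded, which proves (ii).

For (i), fix $g\in G$ and put $h=\phi(g)$. The Newton polygon of the characteristic polynomial is locally constant on $\GL_d(k)$. We can therefore choose $U$ so small that, for each $u\in U$, the eigenvalues of $hu$ have the same absolute values as those of $h$. If $g'\in g\,\phi^{-1}(US)$, then $\phi(g')=hus$ with $u\in U$ and $s\in S$. As $S$ is normal in $H$,
\[
(hus)^n\in(hu)^nS\qquad\text{for all }n\ge1.
\]
Since $S$ is compact, the spectral radius formula shows that $hus$ and $hu$ have the same spectral radius on every exterior power of $k^d$. These radii determine the absolute values of the eigenvalues.
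\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $\bH$ as a closed $k$-subgroup of some $\GL_d$, and put $\Gamma=\phi(G)$ and $S=S_\phi$. The group $S$ consists of periodic elements and is normalized by $\Gamma$. By Lemma~\ref{lem:sep} it suffices to show that $S$ is trivial.

Suppose not. The Zariski closure of $S$ is normalized by the Zariski dense group $\Gamma$, so it is normal in the simple group $\bH(\bar k)$. Hence $S$ is Zariski dense. Choose an absolutely irreducible algebraic representation $\rho:\bH\to\GL(W)$ with $\dim W>1$, defined over a finite extension $k'$ of $k$. Then $\rho(S)$ is an absolutely irreducible group of periodic elements. By Lemma~\ref{lem:burnside}, its $\cO_{k'}$-span $\Lambda$ is a lattice in $\End(W)$.

Let $\alpha:\bH\to\GL(\End(W))$ be the action by conjugation through $\rho$. Since $\Gamma$ normalizes $S$, the group $\alpha(\Gamma)$ preserves $\Lambda$ and is therefore bounded. On the other hand $\alpha$ is non-trivial and $\bH$ is simple, so $\alpha$ has finite kernel and is a finite morphism. Every regular function on $\bH$ thus satisfies a monic equation whose coefficients are regular functions on $\GL(\End(W))$ composed with $\alpha$. These coefficients are bounded on $\Gamma$. Hence every regular function on $\bH$ is bounded on $\Gamma$, contradicting the assumption that $\Gamma$ is unbounded.
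\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), apply Theorem~\ref{thm:main} to the inclusion of $\Gamma$ in $\bH(k)$. The last assertion holds because a continuous bijective homomorphism between Polish groups is open. For (ii), Theorem~\ref{thm:linear} provides an open subgroup $G_0$ with bounded image. Under either hypothesis $G=G_0\cdot\ker\phi$.
\end{proof}

\begin{remark}\label{rem:sharp}
Three familiar examples mark the limits of these results.
\begin{enumerate}[(a)]
\item The compact group $L=\PGL_d(\mathbb{Z}_p)$, $d\ge2$, is Zariski dense in $\PGL_d$. The limit along a non-principal ultrafilter is a homomorphism of the compact metrizable group $L^{\mathbb{N}}$ onto $L$ with dense kernel. So unboundedness cannot be dropped from Theorem~\ref{thm:main}.
\item A discontinuous field automorphism of $\mathbb{C}$ induces a discontinuous automorphism of $\PGL_2(\mathbb{C})$. A field isomorphism $\mathbb{C}\to\overline{\mathbb{Q}}_p$ shows that $k$ cannot be replaced by $\overline{\mathbb{Q}}_p$ either.
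\item There is a $\mathbb{Q}$-linear map $\beta:\mathbb{Q}_p\to\mathbb{Q}_p$ that is unbounded on every neighbourhood of $0$. The representation $t\mapsto\left(\begin{smallmatrix}1&\beta(t)\\0&1\end{smallmatrix}\right)$ shows that Theorem~\ref{thm:linear}(ii) needs complete reducibility.
\end{enumerate}
\end{remark}

\section{Actions on Euclidean buildings}\label{sec:buildings}

Let $X$ be an irreducible simplicial Euclidean building, with its CAT(0) metric and its complete system of apartments. We assume that each point of $X$ lies in at most $B$ closed chambers, for some constant $B$. The group $\Aut(X)$ of simplicial isometries is second countable, totally disconnected and locally compact, and it acts properly on $X$. Its periodic elements are exactly those that fix a point.

For $x\in\Aut(X)$ let $\tau(x)$ be the translation length, and let $\Min(x)$ be the set of points that $x$ moves by exactly $\tau(x)$. We use the following facts.
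\begin{enumerate}[(F1)]
\item The set $\Min(x)$ is non-empty, and the positive values of $\tau$ are bounded away from $0$ \cite{Bridson}.
\item We have $\tau(x^n)=n\tau(x)$ for $n\ge1$. If $\tau(z)>0$, then $\Min(z)$ is a closed convex set that splits as $Y\times\mathbb{R}$, with $z$ translating the second factor. An isometry commuting with $z$ acts on $\Min(z)$ as the product of an isometry of $Y$ and a translation of $\mathbb{R}$ \cite[II.6.8]{BH}.
\item A convex subset of $X$ that is isometric to a subset of $\mathbb{R}^{\dim X}$ lies in an apartment \cite[Theorem 11.53]{AB}.
\end{enumerate}

Fix an apartment $A$, and let $W_0$ be the finite group of linear parts of its simplicial isometries. An oriented segment in $X$ lies in some apartment, and a simplicial isometry of that apartment onto $A$ turns the segment into a vector. The $W_0$-orbit of this vector does not depend on the choices; we call it the \emph{type} of the segment. Types are preserved by $\Aut(X)$.

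\begin{lemma}\label{lem:building}
Every prime $\ell>B|W_0|$ is good for $\Aut(X)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:min}
\Min(x^\ell)\subseteq\Min(x)\qquad\text{for all }x\in\Aut(X).
\end{equation}
Put $t=\tau(x)$. If $t>0$, then $\Min(x^\ell)=Y\times\mathbb{R}$, and $x$ acts on it by $(y,a)\mapsto(\xi y,a+t)$, where $\xi$ is an isometry of $Y$ with $\xi^\ell=1$. If $t=0$, we use the same notation, with $Y=Y\times\{0\}$ the fixed set of $x^\ell$. We must show that $\xi$ is trivial. The fixed set of $\xi$ is closed, and it is non-empty because $Y$ is a complete CAT(0) space. As $Y$ is connected, it is enough to prove that this set is open.

Let $\xi y_0=y_0$ and put $o=(y_0,0)$. Choose $\varepsilon>0$ so that every point within distance $\varepsilon$ of $o$ lies in a chamber containing $o$. Let $y\in Y$ satisfy $d(y,y_0)<\varepsilon$, and let $\sigma_i$ be the segment from $o$ to $(\xi^iy,0)$. Then $\sigma_i$ is the image under $x^i$ of the segment from $(y_0,-it)$ to $(y,-it)$. The latter segment equals $\sigma_0$ if $t=0$. If $t>0$, it is parallel to $\sigma_0$ in the flat strip $[y_0,y]\times\mathbb{R}$, which lies in an apartment by (F3). In both cases $\sigma_i$ has the same type as $\sigma_0$. A chamber contains at most $|W_0|$ segments of a given type starting at $o$. So the $\xi$-orbit of $y$ has at most $B|W_0|<\ell$ points, and hence $\xi y=y$. This proves \eqref{eq:min}.

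We now check Definition~\ref{def:good}. For (i), take $z\in\Aut(X)$ and $o\in\Min(z)$. The automorphisms $z'$ that agree with $z$ on the unit ball around $o$ form a neighbourhood of $z$. For such $z'$ the point $o$ is a local minimum of the convex displacement function, so $o\in\Min(z')$ and $\tau(z')=\tau(z)$. If $x^\ell=z'$, then \eqref{eq:min} gives $d(o,xo)=\tau(z)/\ell$. Thus every element has a neighbourhood whose set of $\ell$-th roots is bounded, and (i) follows.

If (ii) failed, some compact subgroup would induce, on a finite invariant set of vertices, a permutation group of order divisible by $\ell$. By Cauchy's theorem it would contain an element $x$ such that $x^\ell$ fixes a vertex that $x$ moves. This contradicts \eqref{eq:min}.

Finally, if $z$ is an $\ell^m$-th power for all $m$, then $\tau(z)=0$ by (F1) and (F2). So $z$ fixes a point, which gives (iii).
\end{proof}

An action on $X$ is \emph{minimal} if it leaves invariant no non-empty proper closed convex subset.

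\begin{theorem}\label{thm:building}
Let $G$ be a \v{C}ech-complete group and let $\phi:G\to\Aut(X)$ be a homomorphism. Then every element of $S_\phi$ fixes a point of $X$. If moreover $\dim X=2$, and the action is minimal and fixes no point of the visual boundary $\partial X$, then $\phi$ is continuous.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:building} and Theorem~\ref{thm:periodic}.

Assume the further hypotheses. Norin, Osajda and Przytycki \cite[Theorem 1.1]{NOP} proved that a finitely generated group acting on a locally finite CAT(0) triangle complex has a global fixed point if each of its elements has a fixed point. So for every finite $F\subseteq S_\phi$ the set $X^F$ of common fixed points is non-empty. These closed convex sets form a downward directed family, which is permuted by $G$.

Suppose that their intersection is empty. By \cite[Theorem 1.1]{CL}, the set $\bigcap_F\partial X^F$ is then non-empty and has intrinsic radius at most $\pi/2$. A finite-dimensional CAT(1) space of radius at most $\pi/2$ has a point fixed by all its isometries \cite[Proposition 1.4]{BL}. So $G$ fixes a point of $\partial X$, contrary to assumption.

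Hence the fixed set of $S_\phi$ is non-empty. It is closed, convex and $G$-invariant, so it equals $X$. Thus $S_\phi$ is trivial, and $\phi$ is continuous by Lemma~\ref{lem:sep}.
\end{proof}

\end{document}
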